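\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\def\bA{\bm A}\def\bB{\bm B}\def\bC{\bm C}\def\bD{\bm D}\def\bE{\bm E}
\def\bF{\bm F}\def\bG{\bm G}\def\bH{\bm H}\def\bI{\bm I}\def\bP{\bm P}
\def\bQ{\bm Q}\def\bR{\bm R}\def\bS{\bm S}\def\bT{\bm T}\def\bU{\bm U}
\def\bW{\bm W}\def\bX{\bm X}\def\bY{\bm Y}\def\bZ{\bm Z}\def\bPi{\bm\Pi}
\def\bh{\bm h}\def\bu{\bm u}
\def\tX{\tilde{\bm X}}\def\tY{\tilde{\bm Y}}
\def\cQ{\mathcal Q}\def\cP{\mathcal P}\def\cZ{\mathcal Z}\def\cS{\mathcal S}
\newtheorem{Lemma}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{Problem}{Problem}
\newtheorem{Remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Weighted Sum Rate Maximization with Channel-Independent Complexity for Cognitive Radio MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
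\maketitle

\begin{abstract}
This paper concerns the multiple input multiple output (MIMO) broadcast channel (BC) of a cognitive radio network whose base station must respect $M$ linear power and interference constraints. Zhang, Xin and Liang maximized its weighted sum rate by a duality-based iteration that reaches the optimum in the limit. We replace this asymptotic guarantee by an explicit bound that is uniform over all channels. If the users have $N$ receive antennas in total, then $O(\sqrt{M+N}\log((M+N)/\epsilon))$ Newton steps yield covariance matrices that satisfy every constraint exactly and attain at least $1-\epsilon$ times the global optimum. The number of steps does not depend on the channel matrices, the signal-to-noise ratio, the thresholds, the weights or the number of transmit antennas. The cost of one step is linear in the numbers of users and constraints. The step bound extends to matrix, worst-case and general convex covariance constraints. Its proof rests on a third-derivative inequality for the Gaussian mutual information and on an error bound for a closed-form uplink-to-downlink mapping.
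\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, cognitive radio, duality, iteration complexity, MIMO, self-concordance.
\end{IEEEkeywords}

\section{Introduction}

In a cognitive radio (CR) network, a base station (BS) may serve secondary users (SUs) in a licensed band as long as it keeps the interference at the primary users (PUs) below given levels. Finding the best multi-antenna transmission strategy is then a non-convex problem with several constraints. Zhang, Xin and Liang \cite{ZXL} approached it through a dual multiple access channel (MAC), and their main result is that a subgradient iteration converges to the global optimum. Here we ask how much computation a prescribed accuracy requires. We prove a bound that involves only the dimensions of the problem and the accuracy.

\subsection{System Model and Problem Formulation}

The BS has $N_t$ antennas and serves $K$ SUs. The $i$th SU has $N_i$ antennas and observes
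\[
\bm y_i=\bH_i\bm x+\bm n_i ,
\]
where $\bH_i\in\mathbb C^{N_i\times N_t}$ is known and $\bm n_i$ is circularly symmetric Gaussian noise with identity covariance. We write $N:=\sum_iN_i$ and assume that some $\bH_i$ is nonzero. The SUs are numbered so that their weights satisfy $w_1\ge\dots\ge w_K>0$.

Let $\bQ_i\succeq0$ be the transmit covariance matrix of SU$_i$, and put $\bS_i:=\sum_{k\ge i}\bQ_k$, $\bS_{K+1}:=0$ and $\bS:=\bS_1$. Dirty paper coding (DPC) in the order $1,\dots,K$ achieves the rates
\begin{equation}\label{eq:rate}
r_i^{\rm b}=\log\frac{|\bI+\bH_i\bS_i\bH_i^\dag|}{|\bI+\bH_i\bS_{i+1}\bH_i^\dag|},
\end{equation}
and other orders give the correspondingly permuted expressions.

To describe the constraints, let $\cQ$ be a compact convex subset of a Euclidean space. Let $q\mapsto\bA(q)$ be an affine map into the $N_t\times N_t$ Hermitian matrices, with $\bA(q)\succeq0$ on $\cQ$. We assume that $\bA(q)\succ0$ at some point of $\cQ$, and hence throughout its relative interior.

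\begin{Problem}[Main Problem]\label{prob:main}
Over all $\bQ_1,\dots,\bQ_K\succeq0$ and all encoding orders, find
\begin{equation}\label{eq:main}
V^*:=\max\ \sum_{i=1}^Kw_ir_i^{\rm b}\quad\text{subject to}\quad \tr(\bA(q)\bS)\le1\ \text{ for all }q\in\cQ .
\end{equation}
\end{Problem}

The principal instance is the \emph{linear case}, in which the constraints are $\tr(\bA_m\bS)\le1$ for $m=1,\dots,M$, with $\bA_m\succeq0$ and $\sum_m\bA_m\succ0$. There $\cQ$ is the probability simplex in $\mathbb R^M$ and $\bA(q)=\sum_mq_m\bA_m$. The main problem of \cite{ZXL} has $M=2$, $\bA_1=\bh_o\bh_o^\dag/P_t$ and $\bA_2=\bI/P_u$, where $\bh_o$ is the channel to the PU, $P_t$ is the interference threshold and $P_u$ is the power budget.

We suppose that $\cQ$ is given with a self-concordant barrier $b_{\cQ}$ of parameter $\vartheta\ge1$ and with the minimizer $q^0$ of this barrier. Thus $b_{\cQ}$ is a convex $C^3$ function on the relative interior of $\cQ$, tends to infinity at the relative boundary, and satisfies
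\[
|b_{\cQ}'''[\xi,\xi,\xi]|\le2\,b_{\cQ}''[\xi,\xi]^{3/2},\qquad b_{\cQ}'[\xi]^2\le\vartheta\, b_{\cQ}''[\xi,\xi]
\]
for all directions $\xi$ parallel to $\cQ$ \cite{NN}. We set
\[
\nu:=\vartheta+N\ge2 .
\]
In the linear case, $b_{\cQ}=-\sum_m\log q_m$, $q^0_m=1/M$ and $\nu=M+N$. Other constraint sets are treated in Section \ref{sec:ex}.

\begin{Remark}
DPC achieves the capacity region of the MIMO-BC when the input covariance is restricted to a compact set \cite{WSS}. Hence $V^*$ is the largest weighted sum rate of any coding scheme.
\end{Remark}

\subsection{Related Work}

BC-MAC duality under a sum power constraint \cite{VJG} was extended to several linear constraints in \cite{ZXL}, and to convex nonlinear constraints in \cite{ZZLXP}. The algorithm of \cite{ZXL} solves a complete MAC problem for every subgradient update. Its analysis gives no rate, and its iterates need not meet the individual constraints before the limit.

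A second line of work starts from the minimax duality of Yu \cite{Yu}, which was extended to conic constraints in \cite{DRU}. Yu and Lan \cite{YuLan}, and Huh, Papadopoulos and Caire \cite{HPC}, apply Newton's method with logarithmic barriers to the dual saddle point problem. These algorithms are the closest to ours. They control the gap at exact central points but do not bound the number of Newton steps. Pham, Farrell and Tran \cite{PFT} give an alternating method for per-antenna constraints with a cost per iteration linear in $K$. They regard the dependence of its convergence rate on $K$ as very hard to analyze, and study it numerically. For two users and one matrix constraint, the local maximizer is unique \cite{LNY}, a difference-of-convex method converges linearly \cite{YJ}, and Arimoto--Blahut methods are available \cite{JGSCY}.

Because the dual problem is convex-concave, general cutting-plane methods can also be applied to it. Their iteration bounds grow at least linearly with the number of variables. To our knowledge, no earlier result for Problem \ref{prob:main} gives a square-root iteration bound, or a bound that is uniform over all channels.

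Our analysis uses Nemirovski's notion of a self-concordant convex-concave function and his approach to following a path of saddle points \cite{Nem}. His applications include the inscribed ellipsoid problem; a recent one is symmetric cone programming \cite{DDLZ}. The Newton estimate in Lemma \ref{lem:newton} is a version of his, and we prove it only to fix the constants. The difference of inverses in our covariance mapping is known from polite water-filling and from the algorithms derived from it \cite{LLXL,CY,LYCLL}. What we add to that formula is a bound on the rate loss at non-stationary points.

\subsection{Contribution}

The results of this paper are as follows.
\begin{enumerate}
\item We give an algorithm that, for any $\epsilon\in(0,1)$, takes $n+\lceil\log_2n\rceil$ Newton steps, where
\begin{equation}\label{eq:n}
n:=\big\lceil13\sqrt\nu\,\log(600\nu^2/\epsilon)\big\rceil ,
\end{equation}
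and returns feasible BC covariance matrices with weighted sum rate at least $V^*-\epsilon\min\{V^*,w_1\}$. This is the main result (Proposition \ref{prop:main}). It needs no line search, no tuning, and no rank or nondegeneracy assumption on the channels.
\item We prove that the dual MAC objective with barriers is self-concordant jointly in the noise and input covariances, with an absolute constant (Proposition \ref{prop:sc}).
\item We show that every interior point of the dual problem maps in closed form to a feasible BC solution, with an explicit bound on the loss (Proposition \ref{prop:map}).
\item In the linear case with fixed numbers of antennas per terminal, the whole computation takes $O((K+M)^{3/2}\log((K+M)/\epsilon))$ arithmetic operations (Proposition \ref{prop:cost}). For comparison, a single Newton step of \cite{YuLan} is estimated in \cite{PFT} to cost on the order of $K^3$ operations.
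\end{enumerate}

\subsection{Organization and Notation}

Section \ref{sec:dual} introduces the dual MAC and an upper bound on $V^*$. Section \ref{sec:mac} analyzes Newton's method for the dual problem, and Section \ref{sec:map} converts its iterates into BC covariance matrices. Section \ref{sec:alg} assembles the algorithm and proves the main result. Examples and conclusions follow in Sections \ref{sec:ex} and \ref{sec:con}.

For a matrix, $(\cdot)^\dag$ is the conjugate transpose, $|\cdot|$ the determinant and $\|\cdot\|$ the spectral norm. We write $\pm\bX\preceq\bA$ for $-\bA\preceq\bX\preceq\bA$. Directional derivatives of a function $g$ are written $g'[h]$, $g''[h,u]$ and $g'''[h,u,v]$. Logarithms are natural unless a base is shown, and operation counts refer to exact arithmetic.

\section{Duality and an Upper Bound}\label{sec:dual}

\subsection{The Dual MIMO-MAC Problem}

Let $\cP$ be the set of tuples $\bP=(\bP_1,\dots,\bP_K)$ of $N_i\times N_i$ matrices $\bP_i\succeq0$ with $\sum_i\tr\bP_i=1$. Put $\cZ:=\cQ\times\cP$, and denote relative interiors by $\cQ^\circ$ and $\cZ^\circ$. For $z=(q,\bP)$ with $q\in\cQ^\circ$, define
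\[
\bB_i:=\sum_{j\le i}\bH_j^\dag\bP_j\bH_j,\qquad \bC_i:=\bA(q)+\bB_i,\qquad i=0,\dots,K .
\]
With $\Delta_i:=w_i-w_{i+1}\ge0$ and $w_{K+1}:=0$, the weighted sum rate of the dual MAC with noise covariance $\bA(q)$ is
\begin{equation}\label{eq:f}
f(z):=\sum_{i=1}^Kw_i\log\frac{|\bC_i|}{|\bC_{i-1}|}=\sum_{i=1}^K\Delta_i\log\frac{|\bA(q)+\bB_i|}{|\bA(q)|}.
\end{equation}

\begin{Problem}[Dual MAC Problem]\label{prob:dual}
Find $\ \inf_{q\in\cQ^\circ}\max_{\bP\in\cP}f(q,\bP)$.
\end{Problem}

In the linear case, Problems \ref{prob:main} and \ref{prob:dual} are known to have the same value \cite{YuLan,ZZLXP}. We need a quantitative form of this fact. Define
\[
\bT:=\sum_{i}w_i(\bC_{i-1}^{-1}-\bC_i^{-1})=\sum_i\Delta_i(\bC_0^{-1}-\bC_i^{-1}),\qquad
\bG_i:=\bH_i\Big(\sum_{k\ge i}\Delta_k\bC_k^{-1}\Big)\bH_i^\dag .
\]
Let $h=(\xi,\bPi)$ be a direction parallel to $\cZ$, and let $\bX$ be the derivative of $\bA$ along $\xi$. Differentiating \eqref{eq:f} gives
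\begin{equation}\label{eq:grad}
f'(z)[h]=-\tr(\bT\bX)+\sum_i\tr(\bG_i\bPi_i).
\end{equation}
The scale of the problem at $z$ will be measured by
\begin{equation}\label{eq:theta}
\theta(z):=\sum_i\Delta_i\tr(\bC_i^{-1}\bB_i)=\tr(\bT\bA(q))=\sum_i\tr(\bG_i\bP_i).
\end{equation}
The two equalities follow from $\bB_i=\bC_i-\bC_0$ and from the definition of $\bB_i$, respectively. The next lemma is proved in Appendix \ref{app:theta}.

\begin{Lemma}\label{lem:theta}
For $z=(q,\bP)\in\cZ^\circ$ we have $0<\theta(z)\le\min\{f(z),w_1N\}$. If $\bar z=(\bar q,\bar{\bP})\in\cZ^\circ$ satisfies $\bA(\bar q)\succeq\bA(q)/c_1$ and $\bar{\bP}_i\preceq c_2\bP_i$ for all $i$, where $c_1,c_2\ge1$, then $\theta(\bar z)\le c_1c_2\theta(z)$.
\end{Lemma}

\subsection{An Upper Bound on the Weighted Sum Rate}

\begin{definition}
A number $\lambda$ is \emph{admissible} at $z\in\cZ^\circ$ if $\tr(\bA(\bar q)\bT)\le\lambda$ for all $\bar q\in\cQ$ and $\bG_i\preceq\lambda\bI$ for all $i$.
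\end{definition}

By \eqref{eq:theta}, an admissible number satisfies $\lambda\ge\theta(z)>0$.

\begin{Propo}\label{prop:upper}
If $\lambda$ is admissible at $z=(q,\bP)$, then
\[
V^*\le\max_{\bar{\bP}\in\cP}f(q,\bar{\bP})\le f(z)+\lambda-\theta(z).
\]
\end{Propo}

\begin{IEEEproof}
We use the duality theorem of \cite{VJG} in the following form. Suppose that DPC, in any order, achieves rates $r_j$ over channels $\hat{\bH}_j$ with identity noise covariances and sum power at most one. Then there are $\bar{\bP}_j\succeq0$ with $\sum_j\tr\bar{\bP}_j\le1$ such that, for every set $\mathcal I$ of users,
\[
\sum_{j\in\mathcal I}r_j\le\log\Big|\bI+\sum_{j\in\mathcal I}\hat{\bH}_j^\dag\bar{\bP}_j\hat{\bH}_j\Big| .
\]
After enlarging $\bar{\bP}_1$ we may take $\bar{\bP}\in\cP$.

A feasible point of Problem \ref{prob:main} has $\tr(\bC_0\bS)\le1$. The theorem therefore applies to the channels $\hat{\bH}_j=\bH_j\bC_0^{-1/2}$ and the covariances $\bC_0^{1/2}\bQ_j\bC_0^{1/2}$, which give the same rates. Hence
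\[
\sum_iw_ir_i^{\rm b}=\sum_i\Delta_i\sum_{j\le i}r_j^{\rm b}\le f(q,\bar{\bP}).
\]
Moreover, $f(q,\cdot)$ is concave, so every $\bar{\bP}\in\cP$ satisfies
\[
f(q,\bar{\bP})\le f(z)+\sum_i\tr\big(\bG_i(\bar{\bP}_i-\bP_i)\big)\le f(z)+\lambda-\theta(z).
\]
\end{IEEEproof}

\section{Dual MAC Saddle Point Problem}\label{sec:mac}

This section provides the tools for finding a point $z$ with an admissible $\lambda$ close to $\theta(z)$. Let $b_{\cP}(\bP):=-\sum_i\log|\bP_i|$. Then $b:=b_{\cQ}+b_{\cP}$ is a self-concordant barrier for $\cZ$ with parameter $\nu$. Its minimizer is $z^0:=(q^0,\bP^0)$, where $\bP^0_i=\bI/N$. All directions below are parallel to $\cZ$.

We use the following standard facts \cite[Secs.~4.1, 4.2]{Nes}. For $z\in\cZ^\circ$, the expression $\|h\|_z:=b''(z)[h,h]^{1/2}$ is a norm, and
\begin{enumerate}
\item[(B1)] $z+h\in\cZ^\circ$ whenever $\|h\|_z<1$;
\item[(B2)] $b'(z)[\bar z-z]\le\nu$ for all $\bar z\in\cZ$;
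\item[(B3)] $b'(z+h)[h]-b'(z)[h]\ge\|h\|_z^2/(1+\|h\|_z)$ whenever $z+h\in\cZ^\circ$.
\end{enumerate}
For $h=(\xi,\bPi)$, put $\alpha:=\|(\xi,0)\|_z$ and $\beta:=\|(0,\bPi)\|_z$. Since $\bA(q)$ and the $\bP_i$ are positive semidefinite on $\cZ$, (B1) implies
\begin{equation}\label{eq:rel}
\pm\bX\preceq\alpha\bA(q),\qquad\pm\bPi_i\preceq\beta\bP_i,\qquad\text{where }\ \alpha^2+\beta^2=\|h\|_z^2 .
\end{equation}

For $t>0$, define
\[
L_t(z):=tf(z)+b_{\cQ}(q)-b_{\cP}(\bP).
\]
The difficulty in analyzing $L_t$ is that each term of $f$ is a difference of two log-determinants. Their second derivatives in $q$ almost cancel when the signal is weak, so separate estimates of the two terms give constants that depend on the channel. The following lemma shows that the third derivatives, including the mixed ones, cancel to the same extent. Its proof is in Appendix \ref{app:key}.

\begin{Lemma}\label{lem:key}
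Let $\bA\succ0$, $\bB\succeq0$ and $\alpha,\beta\ge0$. Let $\bX,\bY$ be Hermitian with $\pm\bX\preceq\alpha\bA$ and $\pm\bY\preceq\beta\bB$. Define
\[
\phi(r,s):=\log|\bA+r\bX+\bB+s\bY|-\log|\bA+r\bX|,\qquad\psi(s):=\phi(s,s),
\]
and put $a:=\phi_{rr}(0,0)$, $c:=-\phi_{ss}(0,0)$ and $\tau:=\tr((\bA+\bB)^{-1}\bB)$. Then
\begin{gather}
|\psi'(0)|\le(\alpha+\beta)\tau,\qquad0\le a\le2\alpha^2\tau,\qquad0\le c\le\beta^2\tau,\label{eq:low}\\
|\psi'''(0)|\le3(\alpha+\beta)a+(6\alpha+2\beta)c .\label{eq:third}
\end{gather}
\end{Lemma}

Let $J(\xi,\bPi):=(\xi,-\bPi)$. Following \cite{Nem}, set
\[
\|h\|_{t,z}^2:=L_t''(z)[h,Jh].
\]
The mixed second derivatives cancel in this expression. It equals the curvature of $L_t$ in $q$ minus its curvature in $\bP$, and it is unchanged when $h$ is replaced by $Jh$.

\begin{Propo}\label{prop:sc}
For $z\in\cZ^\circ$, $\|\cdot\|_{t,z}$ is a Euclidean norm that is nondecreasing in $t$. For all directions $h,u,v$,
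\begin{gather}
\|h\|_z\le\|h\|_{t,z}\le\sqrt{1+2t\theta(z)}\,\|h\|_z,\qquad|f'(z)[h]|\le\sqrt2\,\theta(z)\|h\|_z,\label{eq:norms}\\
|L_t'''(z)[h,u,v]|\le3\,\|h\|_{t,z}\|u\|_{t,z}\|v\|_{t,z}.\label{eq:sc}
\end{gather}
\end{Propo}

\begin{IEEEproof}
By \eqref{eq:rel}, Lemma \ref{lem:key} applies to $\bA(q)$, $\bB_i$, $\bX$ and $\bY_i:=\sum_{j\le i}\bH_j^\dag\bPi_j\bH_j$. Denote the resulting numbers by $a_i,c_i,\tau_i$, and let $\rho:=\|h\|_z$. Then $\sum_i\Delta_i\tau_i=\theta(z)$ and
\[
\|h\|_{t,z}^2=\rho^2+t\sum_i\Delta_i(a_i+c_i).
\]
Together with \eqref{eq:low}, this proves all the assertions except \eqref{eq:sc}.

Now normalize $h$ so that $\|h\|_{t,z}=1$. Both $3(\alpha+\beta)$ and $6\alpha+2\beta$ are at most $\sqrt{40}\,\rho\le6.4\rho$. The barriers contribute at most $2\alpha^3+2\beta^3\le2\rho^3$ to the third derivative. Thus \eqref{eq:third} gives
\[
|L_t'''(z)[h,h,h]|\le6.4\rho(1-\rho^2)+2\rho^3\le\frac{64}{15}\sqrt{\frac{16}{33}}<3 .
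\]
A symmetric trilinear form on a Euclidean space attains its norm on the diagonal \cite[Appendix~1]{NN}, and \eqref{eq:sc} follows.
\end{IEEEproof}

Since $L_t''(z)[h,Jh]>0$ for $h\ne0$, the form $L_t''(z)$ is nondegenerate. The \emph{Newton step} for $L_t$ replaces $z$ by $z^+:=z+h$, where $h$ is the unique solution of
\begin{equation}\label{eq:newton}
L_t''(z)[h,u]=-L_t'(z)[u]\quad\text{for all directions }u .
\end{equation}
We measure the distance from stationarity by
\[
\delta_t(z):=\max\{L_t'(z)[u]:\|u\|_{t,z}\le1\}.
\]
The next two lemmas, proved in Appendices \ref{app:newton} and \ref{app:adm}, show that Newton steps reduce $\delta_t$ and that a small $\delta_t$ yields an admissible number.

\begin{Lemma}\label{lem:newton}
If $\delta_t(z)\le1/7$, then $z^+\in\cZ^\circ$, $\ \theta(z^+)\le\frac43\theta(z)$, and $\delta_t(z^+)\le\frac{49}{20}\delta_t(z)^2\le\frac1{20}$.
\end{Lemma}

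\begin{Lemma}\label{lem:adm}
(a) If $\delta_t(z)\sqrt{1+2t\theta(z)}\le1/2$, then $\lambda=\theta(z)+2\nu/t$ is admissible at $z$.

(b) For every $q\in\cQ$, we have $\bA(q)\preceq5\nu\bA(q^0)$.
\end{Lemma}

\section{MAC-to-BC Mapping at Nonoptimal Points}\label{sec:map}

The mappings of \cite{VJG,ZXL} preserve the rates and the one aggregated constraint $\tr(\bA(q)\bS)\le1$. Their output can violate an individual interference constraint. The mapping below satisfies all the constraints, at the price of a controlled loss in rate.

\begin{Propo}\label{prop:map}
Let $\lambda$ be admissible at $z\in\cZ^\circ$. Then the matrices
\begin{equation}\label{eq:map}
\bQ_i:=\frac{w_i}{\lambda}\big(\bC_{i-1}^{-1}-\bC_i^{-1}\big),\qquad i=1,\dots,K,
\end{equation}
are feasible for Problem \ref{prob:main}, and their rates \eqref{eq:rate} satisfy
\[
\sum_iw_ir_i^{\rm b}\ge f(z)-(\lambda-\theta(z))\ge V^*-2(\lambda-\theta(z)).
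\]
\end{Propo}

\begin{IEEEproof}
We have $\bQ_i\succeq0$ because $\bC_{i-1}\preceq\bC_i$. Also $\bS=\bT/\lambda$, so feasibility is the first condition of admissibility.

Summation by parts gives
\[
\lambda\bS_i=w_i\bC_{i-1}^{-1}-\sum_{k\ge i}\Delta_k\bC_k^{-1},\qquad
\lambda\bS_{i+1}=w_i\bC_i^{-1}-\sum_{k\ge i}\Delta_k\bC_k^{-1}.
\]
Fix $i$ and define the positive semidefinite matrices
\[
\bE:=\bP_i^{1/2}\bH_i\bC_{i-1}^{-1}\bH_i^\dag\bP_i^{1/2},\qquad
\bZ:=w_i^{-1}\bP_i^{1/2}(\lambda\bI-\bG_i)\bP_i^{1/2}.
\]
Since $\bC_i=\bC_{i-1}+\bH_i^\dag\bP_i\bH_i$, we have $|\bI+\bE|=|\bC_i|/|\bC_{i-1}|$. The matrix inversion lemma also gives $\bP_i^{1/2}\bH_i\bC_i^{-1}\bH_i^\dag\bP_i^{1/2}=\bE(\bI+\bE)^{-1}$. Consequently,
\begin{align*}
(\lambda/w_i)\bP_i^{1/2}(\bI+\bH_i\bS_i\bH_i^\dag)\bP_i^{1/2}&=\bE+\bZ,\\
(\lambda/w_i)\bP_i^{1/2}(\bI+\bH_i\bS_{i+1}\bH_i^\dag)\bP_i^{1/2}&=\bE(\bI+\bE)^{-1}+\bZ .
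\end{align*}
Both matrices are positive definite because $\bP_i\succ0$. We claim that
\begin{equation}\label{eq:loss}
r_i^{\rm b}=\log\frac{|\bE+\bZ|}{|\bE(\bI+\bE)^{-1}+\bZ|}\ge\log|\bI+\bE|-\tr\bZ .
\end{equation}
If $\bE\succ0$, put $\bW:=\bI+\bZ^{1/2}\bE^{-1}\bZ^{1/2}\succeq\bI$. The numerator in \eqref{eq:loss} equals $|\bE||\bW|$, and the denominator equals $|\bE||\bW+\bZ|/|\bI+\bE|$. The claim then follows from
\[
\log|\bW+\bZ|-\log|\bW|\le\tr(\bW^{-1}\bZ)\le\tr\bZ .
\]
If $\bE$ is singular, apply the inequality to $\bE+\eta\bI$ and let $\eta\downarrow0$.

Multiply \eqref{eq:loss} by $w_i$ and sum over $i$. The logarithms add up to $f(z)$, and the traces add up to $\sum_i\tr((\lambda\bI-\bG_i)\bP_i)=\lambda-\theta(z)$. This proves the first inequality. The second is Proposition \ref{prop:upper}.
\end{IEEEproof}

\section{A Complete Solution and Its Complexity}\label{sec:alg}

The algorithm starts at the center $z^0$ and takes the initial value of $t$ inversely proportional to $\theta_0:=\theta(z^0)$. This choice makes the length of the path independent of the channels.

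\medskip
\noindent\underline{\it Saddle Path Following (SPF) Algorithm:}
\begin{enumerate}
\item Set $z=z^0$, $t=1/(30\theta_0)$ and $\gamma=1/(12\sqrt\nu)$. Take $n$ from \eqref{eq:n}.
\item Repeat $n$ times: replace $t$ by $(1+\gamma)t$, and then take one Newton step for $L_t$.
\item With $t$ fixed, take $\ell:=\lceil\log_2n\rceil$ further Newton steps.
\item Set $\lambda=\theta(z)+2\nu/t$, and output the matrices \eqref{eq:map} with the encoding order $1,\dots,K$.
\end{enumerate}
\medskip

\begin{Propo}[Main Result]\label{prop:main}
For every instance of Problem \ref{prob:main} and every $\epsilon\in(0,1)$, the SPF algorithm is well defined and takes $n+\lceil\log_2n\rceil=O(\sqrt\nu\log(\nu/\epsilon))$ Newton steps. Its output satisfies all the constraints in \eqref{eq:main}, and
\[
\sum_{i=1}^Kw_ir_i^{\rm b}\ \ge\ V^*-\epsilon\min\{V^*,w_1\}.
\]
\end{Propo}

\begin{IEEEproof}
We first show that $\delta_t(z)\le1/20$ after Step 1 and after each pass of Step 2. At the start $b'(z^0)=0$, so \eqref{eq:norms} gives $\delta_t(z^0)\le\sqrt2/30<1/20$. Suppose that $\delta_t(z)\le1/20$, and let $\bar t:=(1+\gamma)t$. Then
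\[
L_{\bar t}'(z)[u]=(1+\gamma)L_t'(z)[u]-\gamma\,b'(z)[Ju].
\]
We have $|b'(z)[Ju]|\le\sqrt\nu\|u\|_z$ and $\|u\|_z\le\|u\|_{t,z}\le\|u\|_{\bar t,z}$. Therefore
\[
\delta_{\bar t}(z)\le\frac{1+\gamma}{20}+\gamma\sqrt\nu\le\frac{13}{240}+\frac1{12}<\frac17 .
\]
By Lemma \ref{lem:newton}, the Newton step stays in $\cZ^\circ$ and restores the bound $1/20$.

We next show that the final $\lambda$ is admissible. The quantity $\frac{49}{20}\delta_t(z)$ is below $1/8$ when Step 3 begins, and each Newton step replaces it by at most its square. Since $2^\ell\ge n$, the final point satisfies $\delta_t(z)\le\frac12\,8^{-n}$. The product $t\theta(z)$ starts at $1/30$. By Lemma \ref{lem:newton}, it grows by a factor of at most $\frac{13}{12}\cdot\frac43<2$ in each of the $n+\ell\le2n$ steps. Hence $\sqrt{1+2t\theta(z)}\le2^n$ at the end, and Lemma \ref{lem:adm}(a) applies. By Proposition \ref{prop:map}, the output is feasible and
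\begin{equation}\label{eq:gap}
V^*\ge\sum_iw_ir_i^{\rm b}\ge f(z)-\frac{2\nu}t\ge V^*-\frac{4\nu}t .
\end{equation}

Since $\log(1+\gamma)\ge\gamma/(1+\gamma)\ge1/(13\sqrt\nu)$, we have $(1+\gamma)^n\ge600\nu^2/\epsilon$. The final value of $t$ thus satisfies
\begin{equation}\label{eq:tfinal}
\frac{4\nu}t\le\epsilon\,\frac{\theta_0}{5\nu}.
\end{equation}

It remains to prove that $\theta_0\le5\nu\min\{V^*,w_1\}$. Lemma \ref{lem:theta} gives $\theta_0\le w_1N\le5\nu w_1$. Let $q$ be the first component of the final point $z$. Then
\[
\frac{\theta_0}{5\nu}\le\theta(q,\bP^0)\le f(q,\bP^0)\le f(z)+\frac{2\nu}t\le V^*+\epsilon\,\frac{\theta_0}{5\nu}.
\]
The first two inequalities come from Lemmas \ref{lem:adm}(b) and \ref{lem:theta}, the third from Proposition \ref{prop:upper}, and the last from \eqref{eq:gap} and \eqref{eq:tfinal}. Thus $(1-\epsilon)\theta_0\le5\nu V^*$ for every $\epsilon\in(0,1)$. Neither $\theta_0$ nor $V^*$ depends on $\epsilon$, so $\theta_0\le5\nu V^*$. Substitution into \eqref{eq:tfinal} and \eqref{eq:gap} completes the proof.
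\end{IEEEproof}

\begin{Remark}
Normalize the weights so that $w_1=1$. The error is then at most $\epsilon$ nats however high the signal-to-noise ratio is, and at most a fraction $\epsilon$ of the optimum however low it is. The feasible set is compact and the rates are continuous, so every limit point of the outputs as $\epsilon\downarrow0$ is globally optimal. This recovers, for the SPF algorithm, the type of guarantee given in \cite{ZXL}.
\end{Remark}

Each Newton step solves one linear system. In the linear case the system has a chain structure, which permits a backward recursion of the kind used in optimal control \cite{RWR}. The details are in Appendix \ref{app:cost}.

\begin{Propo}\label{prop:cost}
Let $\bar N:=\max\{N_t,N_1,\dots,N_K\}$. In the linear case, a Newton step takes $O((K+M)\bar N^6)$ arithmetic operations. The SPF algorithm therefore takes
\[
O\Big((K+M)\,\bar N^6\sqrt{M+N}\,\log\frac{M+N}{\epsilon}\Big)
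\]
operations, where the implied constant is absolute.
\end{Propo}

\section{Examples}\label{sec:ex}

The examples in this section are analytical. They evaluate $\nu$ for the usual constraints and relate our bound to semidefinite programming.

\begin{example}[Sum power and interference]
In the problem of \cite{ZXL}, each SU has $N_r$ antennas, so $\nu=KN_r+2$. The algorithm takes $O(\sqrt{KN_r}\log(2KN_r/\epsilon))$ steps for all values of $N_t$, $P_t$ and $P_u$. Each further PU or per-antenna limit raises $\nu$ by one.
\end{example}

\begin{example}[Matrix constraints]\label{ex:matrix}
A PU with $d$ antennas is protected for every receive beamformer by a constraint $\bF\bS\bF^\dag\preceq\bI_d$. Take $\cQ=\{\bW\succeq0:\tr\bW=1\}$, $\bA(\bW)=\bF^\dag\bW\bF$ and $b_{\cQ}=-\log|\bW|$. Then $\vartheta=d$ and the center is $\bI/d$. The choice $\bF=\bS_0^{-1/2}$ with $\bS_0\succ0$ gives the constraint $\bS\preceq\bS_0$ of \cite{LNY,YJ,JGSCY}, now for any number of users and with $\nu=N_t+N$.
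\end{example}

\begin{example}[Uncertain PU channel]\label{ex:robust}
Suppose that $\bh^\dag\bS\bh\le1$ is required for all $\bh=\hat{\bh}+\bF\bu$, where $\bu\in\mathbb C^d$ and $\|\bu\|\le1$. By convexity it suffices to consider $\|\bu\|=1$. Let $\cQ$ consist of the matrices $\bW\succeq0$ of order $d+1$ with $W_{11}=1$ and $\tr\bW=2W_{11}$, and put $\bA(\bW)=[\hat{\bh}\ \bF]\bW[\hat{\bh}\ \bF]^\dag$.

A matrix of rank at least two admits a Hermitian perturbation within its range that preserves both equations. The extreme points of $\cQ$ thus have rank one, and they correspond exactly to the unit vectors $\bu$. Hence \eqref{eq:main} expresses the worst-case constraint. The barrier $-\log|\bW|$ has $\vartheta=d+1$, and its center is $\operatorname{diag}(1,\bI_d/d)$ by Hadamard's inequality.
\end{example}

Constraints of these three kinds can be imposed together. Give each constraint its own block, and call $q_m$, $\tr\bW$ or $W_{11}$, respectively, the mass of the block. Require the masses to sum to one, instead of each being one, and add the maps $\bA$ and the barriers. Then $\vartheta$ is the sum of the orders of the blocks. At the center, a block of order $k$ equals its own center scaled to mass $k/\vartheta$. Only the combined map $\bA$ needs to be positive definite at some point.

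\begin{example}[General convex constraints]
Let $\bS$ be restricted to a compact convex set $\cS$ of positive semidefinite matrices that contains a positive definite one. Take $\cQ=\{\bA\succeq0:\tr(\bA\bar{\bS})\le1\text{ for all }\bar{\bS}\in\cS\}$, with the identity map as $\bA(\cdot)$. By the separating hyperplane theorem, $\bS$ satisfies \eqref{eq:main} if and only if $\bS\preceq\bar{\bS}$ for some $\bar{\bS}\in\cS$. Adding $\bar{\bS}-\bS$ to the covariance of the user encoded first lowers no rate, so the two problems have the same value.

The universal barrier of \cite{NN} has $\vartheta=O(N_t^2)$. Hence Proposition \ref{prop:main} holds with $\nu=O(N_t^2+N)$ for every such $\cS$. This counts Newton steps only: the barrier, its center and $\bar{\bS}$ may be expensive to compute for a general set.
\end{example}

\begin{example}[Semidefinite programs]
Consider maximizing $\tr(\bH\bS\bH^\dag)$ over $\bS\succeq0$ subject to $\tr(\bA_m\bS)\le1$, $m=1,\dots,M$, where $\bH\ne0$. Take $K=1$, $w_1=1$ and $\bH_1=s\bH$, with $s^2M\tr(\bH(\sum_m\bA_m)^{-1}\bH^\dag)=\epsilon$. Every feasible $\bS$ has $u:=\tr(\bH_1\bS\bH_1^\dag)\le\epsilon$, and so
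\[
(1-\epsilon)u\le\log(1+u)\le r_1^{\rm b}\le u .
\]
The SPF algorithm therefore attains $(1-\epsilon)^2$ times the optimum of this program. Thus Problem \ref{prob:main} contains packing semidefinite programs as a limiting case. Our step bound has the same square-root order as the classical bound for semidefinite programming \cite{NN}.
\end{example}

\section{Conclusions}\label{sec:con}

The weighted sum rate problem of the CR MIMO-BC can be solved to accuracy $\epsilon$, with all constraints met exactly, in $O(\sqrt\nu\log(\nu/\epsilon))$ Newton steps on every channel. The uniformity comes from the third-derivative inequality in Lemma \ref{lem:key} and from scaling the path by $\theta_0$. The constants are worst-case values and have not been optimized. We have not studied rounding errors, and we do not claim a matching lower bound.

\appendices

\section{Proof of Lemma \ref{lem:theta}}\label{app:theta}

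Let $\sigma_{i,1}\ge\dots\ge\sigma_{i,N_t}\ge0$ be the eigenvalues of $\bA(q)^{-1}\bB_i$. Then
\[
\theta(z)=\sum_{i,k}\Delta_i\frac{\sigma_{i,k}}{1+\sigma_{i,k}},\qquad f(z)=\sum_{i,k}\Delta_i\log(1+\sigma_{i,k}).
\]
Positivity of $\theta$ follows from $\Delta_K>0$ and $\bB_K\ne0$. The inequality $\sigma/(1+\sigma)\le\log(1+\sigma)$ gives $\theta\le f$. Each $\bB_i$ has rank at most $N$, and $\sum_i\Delta_i=w_1$, so $\theta\le w_1N$.

In passing from $z$ to $\bar z$, the quotient $\bu^\dag\bB_i\bu/\bu^\dag\bA(q)\bu$ grows by a factor of at most $c_1c_2$ for every $\bu\ne0$. By the Courant--Fischer theorem the same is true of each $\sigma_{i,k}$. Since $c_1c_2\ge1$, it is also true of $\sigma_{i,k}/(1+\sigma_{i,k})$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

The hypotheses and conclusions are invariant under congruence by $\bA^{-1/2}$, so we may assume that $\bA=\bI$. Put
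\begin{gather*}
\bR:=(\bI+\bB)^{-1},\qquad\bD:=\bI-\bR=\bR^{1/2}\bB\bR^{1/2},\\
\tX:=\bR^{1/2}\bX\bR^{1/2},\qquad\tY:=\bR^{1/2}\bY\bR^{1/2}.
\end{gather*}
Then $0\preceq\bD\preceq\bI$ and $\tau=\tr\bD$. The hypotheses give $\|\tX\|\le\|\bX\|\le\alpha$ and $\pm\tY\preceq\beta\bD$, and in particular $\|\tY\|\le\beta$. Differentiation yields
\begin{gather}
\psi'(0)=\tr\tY-\tr(\bD\bX),\qquad a=\tr\bX^2-\tr\tX^2,\qquad c=\tr\tY^2,\notag\\
\psi'''(0)=-2\big(\tr\bX^3-\tr\tX^3\big)+6\tr(\tX^2\tY)+6\tr(\tX\tY^2)+2\tr\tY^3 .\label{eq:expand}
\end{gather}
The bound on $\psi'(0)$ is immediate. We can write $\tY=\bD^{1/2}\bW\bD^{1/2}$ with $\bW$ Hermitian and $\|\bW\|\le\beta$. Hence $0\le c=\tr(\bD\bW\bD\bW)\le\tr(\bD\bW^2)\le\beta^2\tau$.

To treat the two differences of traces, let $\bR_s:=\bR+s\bD$ for $0\le s\le1$, so that $\bR\preceq\bR_s\preceq\bI$. Integrating the derivatives of $\tr[(\bR_s\bX)^2]$ and $\tr[(\bR_s\bX)^3]$ gives
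\begin{align}
a&=2\int_0^1\tr(\bX\bD\bX\,\bR_s)\,ds,\label{eq:int2}\\
\tr\bX^3-\tr\tX^3&=3\int_0^1\tr(\bX\bD\bX\,\bR_s\bX\bR_s)\,ds .\label{eq:int3}
\end{align}
Since $\bX\bD\bX\succeq0$, \eqref{eq:int2} implies
\begin{equation}\label{eq:abound}
0\le2\tr(\bX\bD\bX\bR)\le a\le2\tr(\bD\bX^2)\le2\alpha^2\tau,
\end{equation}
which completes the proof of \eqref{eq:low}.

We now bound the four terms of \eqref{eq:expand}. Because $\pm\bR_s\bX\bR_s\preceq\alpha\bR_s^2\preceq\alpha\bR_s$, a comparison of \eqref{eq:int3} with \eqref{eq:int2} gives
\[
|\tr\bX^3-\tr\tX^3|\le\tfrac32\alpha a .
\]
The matrices $\bR$ and $\bD$ commute, so $\bR^{1/2}\bD\bR^{1/2}\preceq\bD$. By \eqref{eq:abound},
\[
|\tr(\tX^2\tY)|\le\beta\tr(\tX^2\bD)=\beta\tr(\bX\bR\bX\,\bR^{1/2}\bD\bR^{1/2})\le\beta\tr(\bX\bR\bX\bD)\le\tfrac12\beta a .
\]
Finally, $|\tr(\tX\tY^2)|\le\alpha c$ and $|\tr\tY^3|\le\beta c$. Inserting these four bounds into \eqref{eq:expand} proves \eqref{eq:third}. \hfill$\blacksquare$

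\section{Proof of Lemma \ref{lem:newton}}\label{app:newton}

Write $\delta:=\delta_t(z)$ and $\kappa:=3/2$. We may assume that $h\ne0$. Taking $u=Jh$ in \eqref{eq:newton} gives $\|h\|_{t,z}^2\le\delta\|h\|_{t,z}$, and therefore
\[
\|h\|_z\le\|h\|_{t,z}\le\delta\le1/7 .
\]
By (B1), the segment $z_s:=z+sh$, $0\le s\le1$, lies in $\cZ^\circ$. By \eqref{eq:rel}, the new point satisfies $\bA(q^+)\succeq\frac67\bA(q)$ and $\bP_i^+\preceq\frac87\bP_i$. Lemma \ref{lem:theta} then gives $\theta(z^+)\le\frac43\theta(z)$.

Abbreviate $\|u\|_{t,z_s}$ to $\|u\|_{(s)}$. We have $\frac{d}{ds}\|u\|_{(s)}^2=L_t'''(z_s)[h,u,Ju]$. For $u\ne0$, \eqref{eq:sc} therefore implies
\[
\Big|\frac d{ds}\log\|u\|_{(s)}\Big|\le\kappa\|h\|_{(s)} .
\]
For $u=h$, this says that $1/\|h\|_{(s)}$ is $\kappa$-Lipschitz in $s$, which yields the first bound below. Integrating over $[s,1]$ for a general $u$ then yields the second:
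\[
\|h\|_{(s)}\le\frac{\delta}{1-\kappa\delta s},\qquad\|u\|_{(s)}\le\frac{1-\kappa\delta s}{1-\kappa\delta}\,\|u\|_{(1)} .
\]
By Taylor's formula, \eqref{eq:newton} and \eqref{eq:sc},
\[
|L_t'(z^+)[u]|=\Big|\int_0^1(1-s)L_t'''(z_s)[h,h,u]\,ds\Big|\le\frac{\kappa\delta^2}{(1-\kappa\delta)^2}\,\|u\|_{(1)} .
\]
For $\delta\le1/7$, we have $\kappa/(1-\kappa\delta)^2\le294/121<49/20$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:adm}}\label{app:adm}

We first prove that, for $z\in\cZ^\circ$, $\bar z\in\cZ$ and $v:=\bar z-z$,
\begin{equation}\label{eq:bar}
b'(z)[v]+\tfrac12\|v\|_z\le2\nu .
\end{equation}
We may assume that $r:=\|v\|_z>0$. Put $u:=v/r$ and $g:=b'(z)[u]+\frac12\le\sqrt\nu+\frac12$. The left side of \eqref{eq:bar} equals $rg$. If $r\le1$, it is at most $\sqrt\nu+\frac12$. If $r>1$, then $z+u\in\cZ^\circ$, and (B3) and (B2) give
\[
(r-1)g\le(r-1)\,b'(z+u)[u]=b'(z+u)[\bar z-z-u]\le\nu .
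\]
In both cases $rg\le\nu+\sqrt\nu+\frac12$, which is at most $2\nu$ because $\nu\ge2$.

(a) We have $L_t'(z)[Jv]=tf'(z)[Jv]+b'(z)[v]$. The hypothesis and \eqref{eq:norms} give $|L_t'(z)[Jv]|\le\frac12\|v\|_z$. Hence $-f'(z)[Jv]\le2\nu/t$ by \eqref{eq:bar}. For $\bar z=(\bar q,\bar{\bP})$, by \eqref{eq:grad} and \eqref{eq:theta}, this reads
\[
\big[\tr(\bT\bA(\bar q))-\theta(z)\big]+\Big[\sum_i\tr(\bG_i\bar{\bP}_i)-\theta(z)\Big]\le\frac{2\nu}t .
\]
The choice $\bar{\bP}=\bP$ gives the first condition of admissibility. For the second, take $\bar q=q$ and $\bar{\bP}_i=\bu\bu^\dag$ for a unit vector $\bu$, with the other blocks zero.

(b) Apply \eqref{eq:bar} with $z=z^0$ and $\bar z=(q,\bP^0)$. Since $b'(z^0)=0$, we obtain $\|\bar z-z^0\|_{z^0}\le4\nu$. By \eqref{eq:rel}, $\bA(q)\preceq(1+4\nu)\bA(q^0)\preceq5\nu\bA(q^0)$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:cost}}\label{app:cost}

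With running sums, the matrices $\bC_i^{-1}$, $\bP_i^{-1}$, $\bG_i$, $\bT$ and the numbers $\tr(\bT\bA_m)$ take $O((K+M)\bar N^3)$ operations. This also covers Steps 1 and 4 of the algorithm.

The Newton direction is the stationary point, subject to $\sum_m\xi_m=0$ and $\sum_i\tr\bPi_i=0$, of the second-order Taylor model $\Phi_0+\sum_{i=1}^K\Phi_i$ of $L_t$. Here
\begin{align*}
\Phi_0&=\sum_m\Big(\frac{\xi_m^2}{2q_m^2}-\frac{\xi_m}{q_m}\Big)-t\tr(\bT\bU_0)+\frac{tw_1}2\tr[(\bC_0^{-1}\bU_0)^2],\\
\Phi_i&=\tr[(t\bG_i+\bP_i^{-1})\bPi_i]-\frac12\tr[(\bP_i^{-1}\bPi_i)^2]-\frac{t\Delta_i}2\tr[(\bC_i^{-1}\bU_i)^2],
\end{align*}
with $\bU_0:=\sum_m\xi_m\bA_m$ and $\bU_i:=\bU_{i-1}+\bH_i^\dag\bPi_i\bH_i$. The model is strictly concave in $\bPi$. It is strictly convex in $\xi$, because $a\ge0$ in Lemma \ref{lem:key}. We may therefore maximize over $\bPi$ first and then minimize over $\xi$.

Attach a multiplier $\mu$ to the trace constraint. Starting from $\Psi_{K+1}:=0$, compute for $i=K,\dots,1$
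\[
\Psi_i(\bU_{i-1},\mu):=\max_{\bPi_i}\big\{\Phi_i-\mu\tr\bPi_i+\Psi_{i+1}(\bU_i,\mu)\big\}.
\]
Each $\Psi_i$ is a quadratic polynomial in $N_t^2+1$ real variables and is concave in its first argument. Each maximization is thus strictly concave. Its maximizer is an affine function of $(\bU_{i-1},\mu)$, obtained from a linear system of order $N_i^2$. One stage costs $O(\bar N^6)$ operations.

Minimizing $\Psi_1$ over the scalar $\mu$ enforces the trace constraint. What remains is a strictly convex quadratic function of $\xi$. Its Hessian is $\operatorname{diag}(q_m^{-2})$ plus a term that factors through the map $\xi\mapsto\bU_0$, whose range has dimension at most $N_t^2$. By the matrix inversion lemma, its minimizer subject to $\sum_m\xi_m=0$ takes $O(MN_t^4+N_t^6)$ operations. A forward pass then recovers $\mu$ and $\bPi_1,\dots,\bPi_K$. The total is $O((K+M)\bar N^6)$ operations per step, and Proposition \ref{prop:main} gives the number of steps. \hfill$\blacksquare$

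\end{document}
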